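\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Fully Quantum Arbitrarily Varying Wiretap Channel:\\
Secrecy Capacity and Derandomization\\ for Jammers of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the common randomness assisted secrecy capacity of a quantum channel whose jammer feeds in an arbitrary entangled state and hands its purification to the eavesdropper. The jammer's system may be infinite-dimensional. The capacity formula involves only i.i.d.\ attacks, and $O(\log n)$ public random bits suffice at block length $n$. Furthermore, we prove the Ahlswede Dichotomy for secret messages, for messages and for entanglement, whatever the dimension of the jammer. This answers two questions of Boche, Deppe, N\"otzel and Winter. We also show that the finite-dimensional approximation of the jammer which they proposed does not exist in general.
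\end{abstract}

\tableofcontents

\section{Introduction}

A communication system in a hostile environment has two tasks. It must deliver the message although a jammer disturbs the channel, and it must hide the message from an eavesdropper. When the hardware is quantum, the attack may be quantum too. An adversary can send one half of an entangled state into the sender's device, keep the other half, and measure it together with whatever leaks out. In quantum key distribution, probing a device from outside is known as a Trojan-horse attack \cite{Gi}.

Boche, Cai, Deppe and N\"otzel \cite{BCDN} treated both tasks for a jammer who chooses a classical state sequence. Their argument has three steps. A covering lemma makes a code secure against all state sequences. Random permutations reduce the arbitrarily varying channel to a compound channel. Finally the common randomness is made so small that it can be neglected in the converse and sent in the first part of a two-part code word. The first and the last step rest on a union bound over the exponentially many state sequences.

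The \emph{fully quantum} arbitrarily varying channel, in which the jammer has a quantum input $J$ and may entangle it over the whole block, was studied by Boche, Deppe, N\"otzel and Winter \cite{BDNW}. For finite-dimensional $J$ they found the random coding capacities for messages and for entanglement, and they proved a dichotomy. Among their open problems are the following two.
\begin{enumerate}
\item What is the private capacity? Their method expresses the error as an observable on the jammer's system, and the leakage is not of this form.
\item Do the results survive when $J$ is infinite-dimensional? Their derandomization uses a matrix tail bound that depends on $\dim J$. They ask whether $J$ can always be approximated by a subspace of small dimension.
\end{enumerate}

In this paper we carry the scheme of \cite{BCDN} over to this model and solve both problems. We give a formula for the secrecy capacity (Theorem \ref{main}). For every $J$ we prove the dichotomy for secret messages (Corollary \ref{dich}), messages and entanglement, together with the formula for entanglement transmission (Theorem \ref{quant}). The proposed approximation turns out to be impossible (Theorem \ref{nonet}).

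The union bound is not available here. Already for finite-dimensional $J$, a net of attacks has doubly exponentially many points. We replace it by two arguments. First, we construct one conditionally typical projection that works for all attacks at once. Applied to the receiver it gives a decoder, and applied to the purification of the eavesdropper's system it gives a covering lemma. Second, we never select a few good codes from a large family. We use a short random code many times with the same value of the common randomness.
\vspace{0.2cm}

The arbitrarily varying channel goes back to \cite{BBT}. Ahlswede \cite{Ahl1} proved that its deterministic capacity is either zero or equal to its random coding capacity, and he introduced the robustification technique \cite{Ahl2}. For quantum channels with a classical jammer these results were obtained in \cite{AB} and \cite{ABBN}.

The wiretap channel is due to Wyner \cite{Wyn}, and its quantum version was solved in \cite{CWY} and \cite{De}. With a classical jammer, the assisted secrecy capacity was determined in \cite{WNB} for classical channels and in \cite{BCDN} for classical-quantum channels. Quantum inputs of the sender are treated in \cite{BCDN2}. Recent work compares secrecy criteria for general classical jammers \cite{BCCG} and constructs universal wiretap codes for an unknown memoryless channel \cite{WMT}.

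For quantum jammers, the closest work after \cite{BDNW} is that of Cao, Yao and Berta \cite{CYB}. By a minimax argument they obtain the message transmission capacities assisted by shared randomness or entanglement, with no dependence on $\dim J$. That part of the second problem is theirs. To our knowledge the secrecy capacity has been open even for finite-dimensional $J$, and the dichotomy has been open for infinite-dimensional $J$.

Several of our tools have known origins. Lemma \ref{test} uses the universal symmetric state of \cite{Ha,CKR}, and it passes from a block observable to an exponential bound in the spirit of \cite{FFF}. Lemma \ref{dual} is a form of the duality between min- and max-entropy \cite{KRS}. Reusing a seed over many blocks is a device from classical wiretap coding \cite{BTV}, and a similar hybrid argument against entangled leakage occurs in \cite{CLW}. The obstruction in Theorem \ref{nonet} is the non-exactness of operator spaces \cite{Pi}.
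\vspace{0.2cm}

The paper has the following structure.

Section \ref{prelim} fixes the notation and the model.

Section \ref{codes} constructs secure codes that need little common randomness.

Section \ref{capacity} contains the main result, the capacity formula, followed by its consequences for deterministic codes and for continuity.

Section \ref{infinite} treats message and entanglement transmission against infinite-dimensional jammers and gives the counterexample.

\section{Preliminaries}\label{prelim}
\subsection{Basic Notations}

All Hilbert spaces are separable. We write $\St(C)$ for the density operators on $C$, $|C|$ for the dimension, $C^n$ for $C^{\otimes n}$, and $CD$ for $C\otimes D$. Logarithms have base two. The von Neumann entropy is $S$, the Shannon entropy is $H$, and the binary entropy is $h$. The adjoint of a channel $\Lambda$ is $\Lambda^*$. A state on $C^n$ is \emph{symmetric} if it is invariant under permutations of the factors.

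We use the following standard facts (cf.\ \cite{Wil}). The conditional entropy satisfies
\begin{equation}\label{subadd}
S(C_1C_2|D_1D_2)\le S(C_1|D_1)+S(C_2|D_2),
\end{equation}
and $S(C|Z)=-S(C|D)$ for a pure state on $CDZ$. For a mixture $\omega=\sum_{i=1}^Nq_i\omega_i$,
\begin{equation}\label{mix}
0\le S(C|D)_\omega-\sum_iq_iS(C|D)_{\omega_i}\le\log N .
\end{equation}
If $\frac12\|\omega-\omega'\|_1\le\epsilon\le1$, then by \cite{Win}
\begin{equation}\label{afw}
|S(C|D)_\omega-S(C|D)_{\omega'}|\le2\epsilon\log|C|+(1+\epsilon)h\Bigl(\frac{\epsilon}{1+\epsilon}\Bigr).
\end{equation}
For a state $\Psi$ and a projection $T$,
\begin{equation}\label{gentle}
\|\Psi-T\Psi T\|_1\le2\sqrt{\tr((\id-T)\Psi)} .
\end{equation}
For $0\le T\le\id$ and $T'\ge0$, the Hayashi--Nagaoka inequality \cite{HN} reads
\begin{equation}\label{hn}
\id-(T+T')^{-1/2}T(T+T')^{-1/2}\le2(\id-T)+4T' .
\end{equation}

\subsection{Communication Scenarios and Code Concepts}

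\begin{definition}
A \textbf{fully quantum arbitrarily varying wiretap channel} is an isometry
\[V:A\otimes J\longrightarrow B\otimes F\otimes E ,\]
where $A$, $B$ and $F$ are finite-dimensional and $J$ and $E$ are arbitrary. The sender controls $A$ and the jammer controls $J$. The legitimate receiver obtains $B$, the eavesdropper obtains $E$, and $F$ is lost.

An \textbf{attack} on $n$ uses is a state $\zeta\in\St(J^n)$. The jammer prepares a purification of $\zeta$ on $J^nK$ and gives $K$ to the eavesdropper, who therefore holds $Z:=E^nK$.
\end{definition}

\begin{remark}
Every channel from $AJ$ to $BE$ between finite-dimensional systems has such a dilation. For a channel $\N$ from $AJ$ to $B$ with arbitrary $J$, as in \cite{BDNW}, take $F=\mathbb C$ and a Stinespring isometry. Then $Z$ is the whole environment of the channel that the attack induces, so the secrecy capacity defined below is the private capacity of $\N$. Passing $K$ to the eavesdropper corresponds to the communication from jammer to eavesdropper that is allowed in \cite{BCDN}.
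\end{remark}

\begin{definition}
An \textbf{$(n,M)$ common randomness assisted code} consists of a finite set $\Gamma$ and, for each $\gamma\in\Gamma$, states $\rho_1^\gamma,\dots,\rho_M^\gamma$ on $A^n$ and a measurement $\{D_j^\gamma\}_{j=1}^M$ on $B^n$. The message $R_{uni}$ and the label $\gamma$ are independent and uniformly distributed. The attack does not depend on $\gamma$, but the eavesdropper learns $\gamma$.

The \textbf{error} is the supremum over attacks of the average probability of wrong decoding. The \textbf{leakage} is the supremum over attacks of $I(R_{uni};Z|\gamma)$. The code is \textbf{deterministic} if $|\Gamma|=1$.
\end{definition}

\begin{definition}
A number $R$ is an \textbf{achievable secrecy rate} if for every $\epsilon>0$ and all large $n$ there is a code with $\frac1n\log M>R-\epsilon$ whose error and leakage are below $\epsilon$. The supremum of these rates is $C_s(V;cr)$ for assisted codes and $C_s(V)$ for deterministic codes.

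Without the condition on the leakage we obtain $C(V;cr)$ and $C(V)$. The capacities $Q(V;cr)$ and $Q(V)$ are defined likewise, with encoding and decoding channels for an $M$-dimensional system and one minus the entanglement fidelity as the error.
\end{definition}

\begin{definition}
An \textbf{ensemble on $k$ letters} is a finite family $\En=(p(u),\rho_u)$ of probabilities and states on $A^k$. For an attack $\zeta\in\St(J^k)$ and $U\sim p$ we put
\[\chi_B(\En,\zeta):=I(U;B^k),\qquad\chi_Z(\En,\zeta):=I(U;Z).\]
\end{definition}

Both quantities can be computed on finite-dimensional systems. Purify $\rho_u$ by $|\rho_u\rangle$ on $PA^k$, and let
\[|\varphi\rangle:=\sum_u\sqrt{p(u)}\,|u\rangle_U|u\rangle_{U'}|\rho_u\rangle .\]
Applying $V^{\otimes k}$ to $\varphi$ and the purified attack gives a pure state on $UDZ$, where $D:=U'PB^kF^k$. In particular the state on $Z$ has finite rank. Let $\Lambda_B(\zeta)$ and $\Lambda_D(\zeta)$ be the marginals on $UB^k$ and $UD$. Then $\Lambda_B$ and $\Lambda_D$ are channels, and
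\begin{equation}\label{forms}
\begin{split}
\chi_B(\En,\zeta)&=H(p)-S(U|B^k)_{\Lambda_B(\zeta)},\\
\chi_Z(\En,\zeta)&=H(p)+S(U|D)_{\Lambda_D(\zeta)}.
\end{split}
\end{equation}
By (\ref{mix}), $\chi_B$ is convex and $\chi_Z$ is concave in $\zeta$. Let $\En=\En_1\otimes\dots\otimes\En_t$ be a product ensemble, and let $\zeta$ be any attack with marginals $\zeta_i$ on the blocks. Then (\ref{subadd}) gives
\begin{equation}\label{chain}
\chi_B(\En,\zeta)\ge\sum_i\chi_B(\En_i,\zeta_i),\qquad
\chi_Z(\En,\zeta)\le\sum_i\chi_Z(\En_i,\zeta_i).
\end{equation}

Finally, let $\Phi$ be maximally entangled on $A'A$, and define the channel
\[\Theta(\sigma):=\tr_E\,V(\Phi\otimes\sigma)V^\dagger\in\St(A'BF),\qquad d:=|A||B||F| .\]
The operator $\Theta^{\otimes k}(\zeta)$ is the Choi state of the channel from $A^k$ to $B^kF^k$ induced by $\zeta$. Hence $\Lambda_B(\zeta)$, $\Lambda_D(\zeta)$ and the error of a fixed code under $\zeta$ are linear functions of $\Theta^{\otimes k}(\zeta)$. By (\ref{forms}) and (\ref{afw}), $\chi_B$ and $\chi_Z$ are uniformly continuous functions of it.

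\section{Secure Codes with Little Common Randomness}\label{codes}

We begin with a coding theorem for a fixed ensemble.

\begin{theorem}\label{achieve}
Let $\En$ be an ensemble on $k$ letters, let
\[\chi_*:=\inf_{\zeta\in\St(J^k)}\chi_B(\En,\zeta),\qquad\chi^*:=\sup_{\zeta\in\St(J^k)}\chi_Z(\En,\zeta),\]
and let $0<R<(\chi_*-\chi^*)/k$. For all large $n$ there are common randomness assisted codes of length $n$ and rate at least $R$ with $\log|\Gamma|=O(\log n)$, whose error and leakage tend to zero.
\end{theorem}

\begin{proof}
We need two lemmas. The first one takes the place of the typical projections of a memoryless channel.

\begin{lemma}\label{test}
Let $\Lambda$ be a channel from a space $J_0$ to a finite-dimensional system $CD$, and let $s^*:=\sup_\zeta S(C|D)_{\Lambda(\zeta)}$. For every $\delta>0$ there is $c>0$ such that, for all large $m$, some projection $T$ on $C^mD^m$ satisfies
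\begin{gather}
\tr_{C^m}T\le2^{m(s^*+\delta)}\,\id,\label{t1}\\
\tr\bigl((\id-T)\Lambda^{\otimes m}(\zeta)\bigr)\le2^{-cm}\quad\text{for all }\zeta\in\St(J_0^m).\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $b\in\mathbb N$ so that $v:=(b+1)^{|CD|^2}$ satisfies $\log v\le b\delta/4$. Let $\Omega$ be the average of $\tau^{\otimes b}$, where $\tau$ is the marginal on $CD$ of a Haar random pure state on two copies of $CD$. A symmetric state $\omega$ on $(CD)^b$ has a purification in the symmetric subspace, whose dimension is at most $v$. Therefore $\omega\le v\Omega$ (cf.\ \cite{CKR}). In particular $\Omega$ is invertible.

The state $\Omega$ commutes with $W^{\otimes b}$ for every unitary $W$. By Schur--Weyl duality it commutes with every permutation invariant operator, hence with $\id\otimes\Omega_D$, where $\Omega_D:=\tr_{C^b}\Omega$. Thus the observable
\[\Delta:=\id\otimes\log\Omega_D-\log\Omega\]
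satisfies
\begin{equation}\label{norm}
\tr_{C^b}2^{-\Delta}=\tr_{C^b}\bigl(\Omega\,(\id\otimes\Omega_D^{-1})\bigr)=\id .
\end{equation}

For symmetric $\omega$ we have $-\tr(\omega\log\Omega)\le S(\omega)+\log v$. Positivity of the relative entropy gives $\tr(\omega_D\log\Omega_D)\le-S(\omega_D)$. Hence
\[\tr(\omega\Delta)\le S(C^b|D^b)_\omega+\log v .\]
Now let $\omega=\Lambda^{\otimes b}(\zeta)$. As $\Delta$ is permutation invariant, we may assume that $\zeta$ is symmetric. By (\ref{subadd}) we get $\tr(\omega\Delta)\le b(s^*+\delta/4)$. Since this holds for every $\zeta$, it is the operator inequality
\[(\Lambda^{\otimes b})^*(\Delta)\le b(s^*+\delta/4)\,\id .\]
We have $e^x\le1+x+x^2$ for $|x|\le1$. So for a sufficiently small $\lambda>0$,
\begin{equation}\label{mgf}
0\le(\Lambda^{\otimes b})^*(2^{\lambda\Delta})\le2^{\lambda b(s^*+\delta/2)}\,\id .
\end{equation}

Write $m=qb+r$ with $0\le r<b$. Let $\Delta_m$ be the sum of the observables $\Delta$ on the $q$ blocks and of $r\log|C|\cdot\id$. Let $T$ be its spectral projection for the eigenvalues at most $m(s^*+\delta)$.

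Then $T\le2^{m(s^*+\delta)}2^{-\Delta_m}$, and (\ref{norm}) gives (\ref{t1}). Moreover $\id-T\le2^{\lambda(\Delta_m-m(s^*+\delta))}$. Taking the $q$-fold tensor power of (\ref{mgf}) and using $s^*\ge-\log|C|$, we find
\[(\Lambda^{\otimes m})^*(\id-T)\le2^{-\lambda m\delta/2+2\lambda b\log|C|}\,\id .\]
This gives (\ref{t2}) with $c=\lambda\delta/4$.
\end{proof}

\begin{lemma}\label{dual}
Let $T$ be a projection on a finite-dimensional system $CD$ with $\tr_CT\le\mu\,\id$. Every pure state $\Psi$ on $CDZ$ satisfies
\[\tr_D(T\Psi T)\le\mu\,\id_C\otimes\Psi_Z .\]
\end{lemma}

\begin{proof}
By the Schmidt decomposition, $|\Psi\rangle=\Psi_Z^{1/2}|Y\rangle$, where $|Y\rangle=\sum_i|\psi_i\rangle_{CD}|i\rangle_Z$ and both families are orthonormal. The marginal of the vector $T|Y\rangle$ on $D$ is
\[\tr_C\Bigl(T\sum_i|\psi_i\rangle\langle\psi_i|\,T\Bigr)\le\tr_CT\le\mu\,\id .\]
Its marginal on $CZ$ has the same nonzero eigenvalues, so it is also at most $\mu\,\id$. Conjugating by $\Psi_Z^{1/2}$ proves the claim.
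\end{proof}

\noindent\emph{i) A Random Code on a Short Block}\vspace{0.15cm}

By (\ref{afw}), a small change of $p$ changes $\chi_B$ and $\chi_Z$ little, uniformly in $\zeta$. Splitting a symbol $u$ into several symbols with the same state does not change them. We may therefore assume that $p$ is uniform on an alphabet whose size $a$ is a power of two.

Fix $\delta>0$ with $kR<\chi_*-\chi^*-5\delta$. For $m\in\mathbb N$ put
\[M:=\lfloor2^{m(\chi_*-\chi^*-4\delta)}\rfloor,\qquad L:=\lceil2^{m(\chi^*+2\delta)}\rceil .\]
Let $\mathsf X$ be the set of words $x=(u_1,\dots,u_m)$, and let $\rho_x:=\rho_{u_1}\otimes\dots\otimes\rho_{u_m}$. We write $\E_x$ for the uniform average over $\mathsf X$.

Identify $\mathsf X$ with the field of $a^m$ elements. For large $m$ we have
\[ML\le2\cdot2^{m(\chi_*-2\delta)}\le a^m,\]
so there is an injection $\iota$ of $\{1,\dots,M\}\times\{1,\dots,L\}$ into $\mathsf X$. For $\gamma=(\gamma_1,\gamma_2)\in\Gamma:=\mathsf X^2$ define
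\[x_\gamma(j,l):=\gamma_1\iota(j,l)+\gamma_2 .\]
These words are uniformly distributed and pairwise independent. To send $j$, the sender draws $l$ uniformly in private and inputs $\rho_{x_\gamma(j,l)}$.\vspace{0.2cm}

\noindent\emph{ii) Reliability}\vspace{0.15cm}

Apply Lemma \ref{test} to $\Lambda_B$. By (\ref{forms}), here $s^*=\log a-\chi_*$. The operators $T_x:=\langle x|T|x\rangle$ satisfy $0\le T_x\le\id$ and
\[\E_xT_x\le2^{-m(\chi_*-\delta)}\id,\qquad\E_x\tr\bigl((\id-T_x)\omega^B_x\bigr)\le2^{-cm}.\]
Here $\omega_x^B$ is the receiver's state for the input $\rho_x$ under an arbitrary attack.

The receiver decodes $(j,l)$ with the square root measurement of the operators $T_{x_\gamma(j,l)}$. By (\ref{hn}) and pairwise independence, for every $j$ and every attack the error probability, averaged over $\gamma$, is at most
\begin{equation}\label{err}
2\cdot2^{-cm}+4ML\,2^{-m(\chi_*-\delta)}\le2\cdot2^{-cm}+8\cdot2^{-m\delta}.
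\end{equation}

\noindent\emph{iii) Secrecy}\vspace{0.15cm}

Apply Lemma \ref{test} to $\Lambda_D$, for which $s^*=\chi^*-\log a$. We call the new projection $T$ again, and let $c$ be the smaller of the two constants.

Fix an attack on $km$ letters. Let $\Psi$ be the pure state on $U^mD^mZ$ produced from $\varphi^{\otimes m}$. Its marginal on $U^mZ$ is $a^{-m}\sum_x|x\rangle\langle x|\otimes\omega_x$, where $\omega_x$ is the eavesdropper's state for the input $\rho_x$. Put
\[\bar\omega:=\E_x\omega_x,\qquad\nu_x:=a^m\langle x|\tr_{D^m}(T\Psi T)|x\rangle,\qquad\mu:=2^{m(\chi^*+\delta)}.\]
Lemma \ref{dual} and (\ref{gentle}) yield
\begin{equation}\label{smooth}
0\le\nu_x\le\mu\bar\omega,\qquad\E_x\tr\nu_x\le1,\qquad\E_x\|\omega_x-\nu_x\|_1\le2\cdot2^{-cm/2}.
\end{equation}

Fix $j$ and let $Y:=\frac1L\sum_l\nu_{x_\gamma(j,l)}-\E_x\nu_x$. We take inverses on the support of $\bar\omega$. The Cauchy--Schwarz inequality gives $\|Y\|_1^2\le\tr(Y\bar\omega^{-1}Y)$. From $\nu_x\le\mu\bar\omega$ we get $\nu_x\bar\omega^{-1}\nu_x\le\mu\nu_x$. By pairwise independence the mixed terms vanish in expectation, so
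\[\E_\gamma\|Y\|_1^2\le\frac1L\E_x\tr(\nu_x\bar\omega^{-1}\nu_x)\le\frac\mu L\le2^{-m\delta}.\]
Together with (\ref{smooth}), this gives
\begin{equation}\label{cover}
\E_\gamma\Bigl\|\frac1L\sum_l\omega_{x_\gamma(j,l)}-\bar\omega\Bigr\|_1\le4\cdot2^{-cm/2}+2^{-m\delta/2}.
\end{equation}

Choose $c'>0$ such that (\ref{err}) and (\ref{cover}) are at most $2^{-c'm}$ for large $m$. Let $\W_j^\gamma$ be the channel from $J^{km}$ to $E^{km}$ when $j$ is sent with the label $\gamma$. Let $\W$ be the corresponding channel for the input $\E_x\rho_x$. Every extension of an attack arises from its purification by a channel on $K$. Hence for every space $K'$, every $\xi\in\St(J^{km}K')$ and every $j$,
\begin{equation}\label{block}
\E_\gamma\bigl\|\bigl((\W_j^\gamma-\W)\otimes\id\bigr)(\xi)\bigr\|_1\le2^{-c'm}.
\end{equation}

\noindent\emph{iv) Reuse of the Common Randomness}\vspace{0.15cm}

For a large $n$ let $m:=\lceil(4/c')\log n\rceil$ and $t:=\lfloor n/(km)\rfloor$. We use the short code $t$ times with the \emph{same} $\gamma$, for messages $j_1,\dots,j_t$ and with independent private randomness. The remaining letters carry a fixed state. The rate tends to $(\chi_*-\chi^*-4\delta)/k>R$, and $\log|\Gamma|=2m\log a=O(\log n)$.

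The error probability of a block depends only on the marginal of the attack on that block. So the total error is at most $t2^{-c'm}\le n^{-3}$.

For the secrecy we write
\[\bigotimes_{i=1}^t\W_{j_i}^\gamma-\W^{\otimes t}=\sum_{i=1}^t\Bigl(\bigotimes_{i'<i}\W_{j_{i'}}^\gamma\Bigr)\otimes(\W_{j_i}^\gamma-\W)\otimes\W^{\otimes(t-i)} .\]
For each fixed $\gamma$, the outer factors of the $i$th term are channels on other systems, and removing them cannot decrease the trace norm. What remains is bounded by (\ref{block}), where $K'$ consists of $K$ and all the jammer's inputs outside block $i$. The state $\xi$ is then the purified attack, which does not depend on $\gamma$.

Thus for every message the eavesdropper's state is within $n^{-3}$ in trace norm, on average over $\gamma$, of a state that depends neither on the message nor on $\gamma$. The message has $O(n)$ bits, so (\ref{afw}) shows that the leakage tends to zero.
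\end{proof}

\begin{remark}
The bounds in the proof hold for each message separately. The codes therefore have vanishing error and leakage for every distribution of the message.
\end{remark}

\section{Secrecy Capacity of the Fully Quantum Arbitrarily Varying Wiretap Channel}\label{capacity}

We now prove the main result. With suprema over ensembles on $k$ letters, define
\begin{align*}
I_k^{\rm ent}&:=\sup_\En\Bigl(\inf_{\zeta\in\St(J^k)}\chi_B(\En,\zeta)-\sup_{\zeta\in\St(J^k)}\chi_Z(\En,\zeta)\Bigr),\\
I_k^{\rm iid}&:=\sup_\En\Bigl(\inf_{\sigma\in\St(J)}\chi_B(\En,\sigma^{\otimes k})-\sup_{\sigma\in\St(J)}\chi_Z(\En,\sigma^{\otimes k})\Bigr).
\end{align*}

\begin{theorem}\label{main}
Every fully quantum arbitrarily varying wiretap channel $V$ satisfies
\[C_s(V;cr)=\lim_{k\to\infty}\frac1kI_k^{\rm iid}=\lim_{k\to\infty}\frac1kI_k^{\rm ent}.\]
Every smaller rate is achievable with $O(\log n)$ bits of common randomness.
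\end{theorem}

\begin{proof}
\emph{i) Achievement}\vspace{0.15cm}

We have $0\le I_k^{\rm ent}\le k\log|B|$, and by (\ref{chain}) the sequence $I_k^{\rm ent}$ is superadditive. So $I^\infty:=\lim_kI_k^{\rm ent}/k$ exists and equals $\sup_kI_k^{\rm ent}/k$. By Theorem \ref{achieve}, every rate below $I^\infty$ is achievable with $O(\log n)$ bits.\vspace{0.2cm}

\noindent\emph{ii) Converse}\vspace{0.15cm}

As in \cite{BCDN}, we make the common randomness negligible and then absorb it into the encoder.

\begin{lemma}\label{share}
Let $\En_\gamma=(p(u),\rho_u^\gamma)$ be ensembles on $n$ letters with the same $p$, where $\gamma$ is uniform on a finite set $\Gamma$. Then
\[nI^\infty\ge\inf_\zeta\E_\gamma\chi_B(\En_\gamma,\zeta)-\sup_\zeta\E_\gamma\chi_Z(\En_\gamma,\zeta).\]
\end{lemma}

\begin{proof}
Consider the ensemble on $tn$ letters with distribution $p^{\otimes t}$ and states $\E_\gamma\,\rho_{u_1}^\gamma\otimes\dots\otimes\rho_{u_t}^\gamma$. The variable $\gamma$ is classical and independent of $U^t$. Hence (\ref{chain}) gives, for every attack $\zeta$,
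\begin{align*}
I(U^t;B^{tn})&\ge I(U^t;B^{tn}|\gamma)-\log|\Gamma|\ge\sum_{i=1}^t\E_\gamma\chi_B(\En_\gamma,\zeta_i)-\log|\Gamma|,\\
I(U^t;Z)&\le I(U^t;Z|\gamma)\le\sum_{i=1}^t\E_\gamma\chi_Z(\En_\gamma,\zeta_i).
\end{align*}
Use $I_{tn}^{\rm ent}\le tnI^\infty$, divide by $t$, and let $t\to\infty$.
\end{proof}

Take an $(n,M)$ code whose error and leakage are at most $\epsilon$, and let $\En_\gamma:=(1/M,\rho_j^\gamma)$. By the Holevo bound and Fano's inequality, every attack satisfies
\[\E_\gamma\chi_B(\En_\gamma,\zeta)\ge(1-\epsilon)\log M-1 .\]
Lemma \ref{share} gives $nI^\infty\ge(1-\epsilon)\log M-1-\epsilon$. Hence $C_s(V;cr)\le I^\infty$.\vspace{0.2cm}

\noindent\emph{iii) Robustification}\vspace{0.15cm}

Clearly $I_k^{\rm iid}\ge I_k^{\rm ent}$. For the opposite direction we use random permutations. The de Finetti argument is applied to the outputs of $\Theta$, so that the dimension of $J$ does not enter.

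\begin{lemma}\label{finetti}
Fix $k$ and $\epsilon>0$. For all large $n$ and every symmetric $\zeta\in\St(J^n)$, with marginal $\zeta^{(k)}$ on $k$ letters, there is a mixture $\xi$ of at most $(k+1)^{d^2}$ states of the form $\sigma^{\otimes k}$ such that
\[\|\Theta^{\otimes k}(\zeta^{(k)})-\Theta^{\otimes k}(\xi)\|_1\le\epsilon .\]
\end{lemma}

\begin{proof}
The permutation invariant Hermitian operators on $(A'BF)^k$ form a real space of dimension at most $(k+1)^{d^2}$. By Carath\'eodory's theorem we may therefore ignore the bound on the number of terms.

Suppose the claim fails for symmetric states $\zeta_n$ along a sequence $n\to\infty$. Pass to a subsequence on which, for every $l$, the states $\Theta^{\otimes l}(\zeta_n^{(l)})$ converge to some $\omega_l$. The limits are symmetric and consistent under partial traces. By the quantum de Finetti theorem \cite{St,HM} there is a probability measure $\nu$ on $\St(A'BF)$ with $\omega_l=\int\tau^{\otimes l}d\nu(\tau)$ for all $l$.

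Let $\mathcal T$ be the closure of $\Theta(\St(J))$. It is compact and convex. A state $\tau_0\notin\mathcal T$ is separated from $\mathcal T$ by a Hermitian operator $X$. After adding a multiple of the identity and rescaling, we have $X\ge0$, $\tr(X\tau)\le1$ on $\mathcal T$, and $\tr(X\tau_0)>1$. Then $0\le\Theta^*(X)\le\id$, so for all $l$,
\[\int(\tr X\tau)^l\,d\nu(\tau)=\tr(X^{\otimes l}\omega_l)\le1 .\]
Thus $\tau_0$ is not in the support of $\nu$. It follows that $\omega_k$ lies in the closed convex hull of the states $\Theta(\sigma)^{\otimes k}$, a contradiction.
\end{proof}

Fix an ensemble $\En$ on $k$ letters and let $n=km$. For a permutation $\pi$ of the $n$ letters, let $\En_\pi$ be the ensemble $\En^{\otimes m}$ with its letters permuted by $\pi$. For an attack $\zeta$, let $\bar\zeta$ be its average over all permutations. Permuting the input letters has the same effect on $\chi_B$ and $\chi_Z$ as applying the inverse permutation to the attack. So (\ref{chain}), convexity of $\chi_B$ and concavity of $\chi_Z$ give
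\[\E_\pi\chi_B(\En_\pi,\zeta)\ge m\chi_B(\En,\bar\zeta^{(k)}),\qquad\E_\pi\chi_Z(\En_\pi,\zeta)\le m\chi_Z(\En,\bar\zeta^{(k)}).\]

Let $m$ be large and put $\kappa:=d^2\log(k+1)+1$. Lemma \ref{finetti}, uniform continuity, (\ref{forms}) and (\ref{mix}) show that for every $\zeta$,
\begin{align*}
\chi_B(\En,\bar\zeta^{(k)})&\ge\inf_\sigma\chi_B(\En,\sigma^{\otimes k})-\kappa,\\
\chi_Z(\En,\bar\zeta^{(k)})&\le\sup_\sigma\chi_Z(\En,\sigma^{\otimes k})+\kappa .
\end{align*}
We apply Lemma \ref{share} to the ensembles $\En_\pi$ and take the supremum over $\En$. This gives $kI^\infty\ge I_k^{\rm iid}-2\kappa$. Since $\kappa/k\to0$, the theorem follows.
\end{proof}

\begin{remark}
Suppose that $V$ measures $A$ and $J$ in fixed bases and stores copies of the results in $F$. This is the model of \cite{BCDN}. The $k$-letter expression in their formula lies between $I_k^{\rm ent}$ and $I_k^{\rm iid}$, so Theorem \ref{main} contains that formula. If $J=F=\mathbb C$, we recover the private capacity of \cite{CWY,De}.
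\end{remark}

\begin{corollary}\label{dich}
If $C(V)>0$, then $C_s(V)=C_s(V;cr)$. If $C(V)=0$, then $C_s(V)=0$.
\end{corollary}

\begin{proof}
The second claim is clear. For the first we use a two-part code word, as in \cite{Ahl1,BCDN}. Take the codes of Theorem \ref{achieve}. We only use that $\log|\Gamma|=o(n)$.

Since $C(V)>0$, there are deterministic codes of length $n'=o(n)$ with at least $|\Gamma|$ messages and vanishing error. Discard at most half of their messages, so that the number of messages is a multiple of $|\Gamma|$. This at most doubles the error. The sender draws one of these messages uniformly and sends it in the first part. Its residue modulo $|\Gamma|$ is the label $\gamma$ for the second part.

Decoding the first part, and decoding the second part with the true $\gamma$, are measurements on different systems. So the total error is at most the sum of the two errors.

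For the secrecy, give the eavesdropper $\gamma$ and the jammer's inputs to the first part. From these she can generate her output of the first part herself. These inputs together with $K$ purify the attack on the second part, and this attack does not depend on $\gamma$. Hence the leakage is at most that of the assisted code. The loss in rate tends to zero.
\end{proof}

The formula becomes single-letter for a noiseless main channel whose input can be probed from outside.

\begin{corollary}
Let $\{|x\rangle\}$ be an orthonormal basis of $A$, let $F=F'F''$, and let
\[V(|x\rangle\otimes|\psi\rangle)=|x\rangle_B\otimes|x\rangle_{F'}\otimes V_x|\psi\rangle\]
with isometries $V_x:J\to F''E$. Then
\[C_s(V)=C_s(V;cr)=\sup_p\inf_{\sigma\in\St(J)}S(X|EK),\]
where the input $X$ has distribution $p$ and $K$ purifies $\sigma$.
\end{corollary}

\begin{proof}
The first equality follows from Corollary \ref{dich}, the case $|A|=1$ being trivial. The choice $U=X$ shows that $I_1^{\rm ent}$ is at least the right-hand side.

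For any ensemble on $k$ letters, the receiver holds a classical word $X^k$ whose distribution does not depend on the attack. Under a product attack $\sigma_1\otimes\dots\otimes\sigma_k$,
\[I(U;X^k)-I(U;Z)\le I(U;X^k|Z)\le S(X^k|Z)\le\sum_iS(X_i|E_iK_i).\]
Taking the infimum over each $\sigma_i$ gives the matching upper bound on $I_k^{\rm ent}/k$.
\end{proof}

The assisted capacity is also continuous, with a bound in which neither $J$ nor $E$ appears.

\begin{corollary}
Let $V$ and $V'$ have the same systems $A$, $B$ and $F$, and let $\epsilon\le1/2$. Suppose that each channel $\rho\mapsto\tr_EV(\rho\otimes\sigma)V^\dagger$ is within $\epsilon$ in diamond norm of such a channel for $V'$, and conversely. Then
\[|C_s(V;cr)-C_s(V';cr)|\le16\epsilon\log(|B||F|)+8h(\epsilon).\]
\end{corollary}

\begin{proof}
Leung and Smith \cite{LS} proved the following. If two channels with output dimension $d'$ have diamond distance at most $\epsilon$, then their $k$-fold tensor powers, applied to a part of any state, produce states whose entropies differ by at most $k(4\epsilon\log d'+2h(\epsilon))$. By (\ref{forms}), the expression in $I_k^{\rm iid}$ consists of four such entropies. Now apply Theorem \ref{main}.
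\end{proof}

\section{Investigation of Infinite-Dimensional Jammers}\label{infinite}

In this section there is no secrecy requirement. Let $\N$ be any channel from $AJ$ to $B$, let $V$ be a Stinespring isometry for it, and put $\N_\sigma(\rho):=\N(\rho\otimes\sigma)$. We write $I_c$ for the coherent information. For finite-dimensional $J$ the next theorem is in \cite{BDNW}.

\begin{theorem}\label{quant}
The following holds for every $J$.

1) If $C(V)>0$, then $C(V)=C(V;cr)$ and $Q(V)=Q(V;cr)$. If $C(V)=0$, then $Q(V)=0$.

2) We have
\begin{equation}\label{qform}
Q(V;cr)=\lim_{k\to\infty}\frac1k\max_{\rho\in\St(A^k)}\inf_{\sigma\in\St(J)}I_c(\rho,\N_\sigma^{\otimes k}).
\end{equation}
\end{theorem}

\begin{proof}
1) Sending the vectors of a basis through a code for entanglement transmission gives a message code with no larger error. So $Q(V)\le C(V)$, which proves the last claim.

Now take assisted codes of lengths $k$, for messages or for entanglement, with errors $\epsilon_k\to0$. For each $\gamma$ the error is a linear functional of $\Theta^{\otimes k}(\zeta)$, and these functionals lie in a real space of dimension $d^{2k}$. By Carath\'eodory's theorem, their average is a convex combination of at most $d^{2k}+1$ of them. Round the weights to multiples of $1/N$, where $N:=k(d^{2k}+1)$. We obtain a code with $N$ equally likely labels and error at most $\epsilon_k+1/k$.

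Choose integers $t_k\to\infty$ so slowly that $t_k(\epsilon_k+1/k)\to0$ and $t_{k+1}/t_k\to1$. Use the code $t_k$ times with the same label. The error is at most $t_k(\epsilon_k+1/k)$. For entanglement this follows from $\id-\bigotimes_i\Phi_i\le\sum_i(\id-\Phi_i)$, where $\Phi_i$ is the target state of block $i$.

The length is $kt_k$, whereas $\log N=O(k)$. Consecutive lengths have ratio tending to one, so padding covers all lengths. Thus $o(n)$ bits of common randomness suffice. If $C(V)>0$, the two-part code word from the proof of Corollary \ref{dich} removes them.\vspace{0.15cm}

2) The set $\{\N_\sigma\}$ is convex. By \cite{ABBN}, the right-hand side of (\ref{qform}) is the assisted entanglement transmission capacity when the jammer chooses a member of this set for each letter. This proves the upper bound.

By \cite{BBN}, the same expression is the capacity of the compound channel $\{\N_\sigma\}$. Fix a positive $R$ below it and a small $\epsilon>0$. For all large $k$ there is a code of length $k$ and dimension $q\ge2^{kR}$ with error at most $\epsilon$ under every attack $\sigma^{\otimes k}$.

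We use this code on $m$ blocks, with two kinds of common randomness. The sender applies an independent uniformly random Weyl operator to each of the $m$ logical systems before encoding, and she permutes all $km$ letters at random after encoding. The receiver undoes both operations.

The permutation replaces the attack by a symmetric one. By Lemma \ref{finetti}, for large $m$ each block then has error at most $2\epsilon$. The twirl turns the resulting channel on $(\mathbb C^q)^{\otimes m}$ into a mixture of Weyl operators. The probability that the $i$th factor is not the identity equals the error of block $i$. By Markov's inequality, with probability at least $1-2\sqrt\epsilon$ at most $\sqrt\epsilon\,m$ factors are nontrivial. The number of Weyl operators of this kind is $w\le2^mq^{2\sqrt\epsilon\,m}$.

By \cite{KLV}, for any $w$ error operators, including the identity, on a space of dimension $q^m$ there is a code that corrects them all and has dimension at least $q^m/(w^2(w^2+1))$. With this outer code the error is at most $2\sqrt\epsilon$, and the rate is at least $(1-8\sqrt\epsilon)R-5/k$. Since $\epsilon$ can be taken small and $k$ large, $R$ is achievable.
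\end{proof}

The route to such a theorem suggested in \cite[Section IV]{BDNW} is the following question. Given $\eta>0$, is there a subspace $J'\subset J$, of dimension polynomial in $1/\eta$, such that for every $K$ and every $\sigma\in\St(JK)$ some $\sigma'\in\St(J'K)$ induces a channel from $A$ to $BK$ within $\eta$ of the one induced by $\sigma$? The distance is half the diamond norm. We show that in general no finite dimension is enough.

\begin{theorem}\label{nonet}
There is a channel $\N$ with $|A|=1$ and $|B|=12$ that has the following property. For every finite-dimensional subspace $J'\subset J$ there are a finite-dimensional $K$ and a state $\sigma\in\St(JK)$ such that
\[\frac12\|(\N\otimes\id)(\sigma-\sigma')\|_1>\frac1{16}\qquad\text{for all }\sigma'\in\St(J'K).\]
\end{theorem}

\begin{proof}
Let $J:=L^2(S^2)=\bigoplus_{l\ge0}H_l$, where $H_l$ carries the irreducible representation of $SO(3)$ of dimension $2l+1$. Let $P_l$ be the projection onto $H_l$. Let $U_1,U_2,U_3$ represent the rotations by $\arccos(-3/5)$ about the three coordinate axes. Lubotzky, Phillips and Sarnak \cite{LPS} proved that
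\begin{equation}\label{lps}
\Bigl\|\sum_{i=1}^3(U_i+U_i^\dagger)\big|_{H_l}\Bigr\|\le2\sqrt5\qquad\text{for all }l\ge1 .
\end{equation}
For $i=1,2,3$ put $X_i:=\operatorname{Re}U_i$ and $X_{i+3}:=\operatorname{Im}U_i$, the Hermitian real and imaginary parts. Define the measurement channel
\[\N(\sigma):=\frac1{12}\sum_{i=1}^6\sum_{s=\pm1}\tr\bigl(\sigma(\id+sX_i)\bigr)\,|i,s\rangle\langle i,s| .\]

Take $K:=H_l$, with $l$ to be chosen, and let $W_i$ be the restriction of $U_i$ to $H_l$. Put $Y_i:=\operatorname{Re}W_i$ and $Y_{i+3}:=-\operatorname{Im}W_i$. The observable $O:=\sum_{i,s}s\,|i,s\rangle\langle i,s|\otimes Y_i$ has norm at most one, and
\[G:=(\N^*\otimes\id)(O)=\frac16\sum_{i=1}^6X_i\otimes Y_i=\frac16\sum_{i=1}^3\operatorname{Re}(U_i\otimes W_i).\]

The space $H_l\otimes H_l$ contains an invariant unit vector. Let $\sigma$ be its projection. Then $\tr(G\sigma)=1/2$.

For $l'\ne l$, the space $H_{l'}\otimes H_l$ contains no trivial representation. So by (\ref{lps}), $G\le\sqrt5/6$ on it. Since $G$ leaves all the spaces $H_{l'}\otimes H_l$ invariant and $\|G\|\le1/2$, we obtain
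\[G\le\frac{\sqrt5}6\,\id+\Bigl(\frac12-\frac{\sqrt5}6\Bigr)P_l\otimes\id .\]

Let $P'$ be the projection onto $J'$ and let $\theta_l:=\tr(P_lP')$. Every $\sigma'\in\St(J'K)$ satisfies $\tr((P_l\otimes\id)\sigma')\le\theta_l$. Therefore
\[\frac12\|(\N\otimes\id)(\sigma-\sigma')\|_1\ge\frac12\tr\bigl(G(\sigma-\sigma')\bigr)\ge\frac{3-\sqrt5}{12}\,(1-\theta_l).\]
We have $\sum_l\theta_l=\dim J'<\infty$, so $\theta_l\to0$. Since $(3-\sqrt5)/12>1/16$, a large $l$ proves the theorem.
\end{proof}

\section{Conclusion}

We have determined the secrecy capacity against a quantum jammer who cooperates with the eavesdropper. With common randomness it is given by a formula in which only i.i.d.\ attacks occur. Without common randomness it has the same value whenever messages can be sent at a positive rate, and it is zero otherwise. The corresponding statements for messages and for entanglement also hold in every dimension of the jammer, although an infinite-dimensional jammer cannot in general be approximated by a finite-dimensional one in the sense of \cite{BDNW}.

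The secrecy formula is a multi-letter expression, as is the ordinary private capacity that it contains. We have assumed that the lost system $F$ is finite-dimensional. This is no restriction for the private capacity or for finite-dimensional channels, and we do not know whether the i.i.d.\ formula remains true without it. We have not addressed the remaining question of \cite{BDNW}, which asks for a criterion for $C(V)>0$.

\end{document}
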